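\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\diverg}{div}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\e}{\varepsilon}
\newcommand{\sg}{\varsigma}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H^3}
\newcommand{\M}{\mathcal M}
\newcommand{\D}{\mathcal D}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\begin{document}

\begin{center}
{\LARGE\bf Global Semiclassical Asymptotics for the\\[4pt]
Strongly Coupled Maxwell--Dirac System}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
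\end{center}
\vskip 1cm
\begin{center}\textbf{Abstract}\end{center}
\emph{We consider the three-dimensional Maxwell--Dirac system for spinors of
order $O(1)$, so that the self-consistent field acts at leading order. For well
prepared expanding WKB states, and for mixtures of such states, we prove global
existence and decay under a smallness condition independent of the
semiclassical parameter $\e$. The solutions converge at the rate $O(\e)$,
uniformly for all positive times, to solutions of the relativistic
Euler--Maxwell or Vlasov--Maxwell system. The limits $\e\to0$ and
$t\to\infty$ commute.}

\textbf{AMS subject classification:} 81Q20, 35Q41, 35Q83, 35B40
\vskip 1cm

\section{Introduction and Scaling}

A cloud of Dirac particles interacting through their own electromagnetic field
is described by the \emph{Maxwell--Dirac system} (MD). In macroscopic units it
reads
\begin{equation}\label{md}
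\left\{
\begin{aligned}
& i\e\partial_t\psi_\omega=\alpha\cdot(-i\e\nabla-A)\psi_\omega
   +\beta\psi_\omega+V\psi_\omega,\\
& \partial_tE=\curl B-J,\qquad \diverg E=\rho,\\
& E=-\partial_tA-\nabla V,\qquad B=\curl A,
\end{aligned}\right.
\end{equation}
for $t\ge0$, $x\in\R^3$, with the \emph{charge} and \emph{current densities}
\begin{equation}\label{dens}
\rho=\int_\Omega|\psi_\omega|^2\,d\mu(\omega),\qquad
J=\int_\Omega\langle\psi_\omega,\alpha\psi_\omega\rangle\,d\mu(\omega).
\end{equation}
Here $\psi_\omega(t,x)\in\mathbb C^4$, the matrices
$\alpha=(\alpha^1,\alpha^2,\alpha^3)$ and $\beta$ are the usual Dirac
matrices, and $\e\in(0,1]$ is the Compton wavelength divided by the size of the
cloud. The label $\omega$ runs through a compact metric space $\Omega$ with a
probability measure $\mu$. If $\Omega$ is a point, \eqref{md} is the standard MD
system for a \emph{pure state}. In general it governs the \emph{mixed state}
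$\int|\psi_\omega\rangle\langle\psi_\omega|\,d\mu$. The interaction is not
regularized in any way.

The size of $\psi$ measures the coupling. Indeed,
$\Psi(t',x')=\e\psi(\e t',\e x')$ solves \eqref{md} with $\e=1$, and
\begin{equation}\label{scal}
\int_{\R^3}|\Psi|^2\,dx'=\frac1\e\int_{\R^3}|\psi|^2\,dx .
\end{equation}
Bounded microscopic charge thus corresponds to $\psi=O(\sqrt\e)$. We treat the
\emph{strongly coupled} case $\psi=O(1)$, in which this charge tends to
infinity and the Lorentz force survives in the limit.

For fixed $\e$, local existence goes back to Gross \cite{Gro}. Global solutions
for small localized data were obtained in \cite{Ge}, \cite{FST}, and their
modified scattering is described in \cite{FST}, \cite{HIS}, \cite{CL}. These
results need small microscopic charge, so by \eqref{scal} they do not reach the
strongly coupled regime. For the expected limit, the relativistic
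Vlasov--Maxwell system, small solutions are global \cite{GS} and scatter in a
modified sense \cite{Bi}.

The semiclassical analysis of MD was begun by Sparber and Markowich \cite{SM}.
They justified a WKB expansion for $\psi=O(\sqrt\e)$, locally in time, and
pointed to both strong coupling and global existence as unresolved problems.
On bounded time intervals, fluid limits have since been proved for the
Klein--Gordon--Maxwell \cite{Sa}, Maxwell--Schr\"odinger \cite{BP} and
Pauli--Poisswell \cite{MMY} systems. Kinetic limits are known for extended
charges \cite{LS} and for the Dirac equation in a given field \cite{GLMMS}.

Long-time results are mostly confined to the Hartree equation. Lafleche
\cite{La} obtained a global semiclassical limit for concentrated data. For
small data and short-range potentials $|x|^{-\gamma}$, $1<\gamma<5/3$, Hadama
and Hong \cite{HH1}, \cite{HH2} proved convergence uniformly in time, together
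with convergence of the scattering states. Hadama \cite{Ha} proved uniform
decay for regular long-range potentials, a class which excludes the Coulomb
potential. For perturbations of homogeneous states see \cite{Sm}.

We shall prove such a uniform result for the full electromagnetic interaction,
which is singular, of long range and retarded. Our data are compactly supported
WKB states
\[
\psi_\omega|_{t=0}=a^I_\omega\,e^{iS^I_\omega/\e}
\]
whose rays \emph{expand}. For positive energy this means that $S_\omega^I$ has
positive definite Hessian. The amplitudes are well prepared (definition
\ref{adm}), and amplitudes and fields are smaller than a constant
\emph{independent of $\e$}. Then the solution is global (theorem \ref{th1}). In
every cone $|x|\le ct$, $c<1$, it differs from a classical solution by
\[
|\rho^\e-\rho^0|+|J^\e-J^0|\le\frac{C\e}{(1+t)^3},\qquad
|E^\e-E^0|+|B^\e-B^0|\le\frac{C\e}{(1+t)^2}
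\]
(theorem \ref{th2}). For mixed states, expansion puts no restriction on the
classical data, since phase space can be foliated by expanding Lagrangian
planes. Every small compactly supported Vlasov density with a smooth square
root is reached (corollary \ref{vla}). As far as we know, this is the first
semiclassical limit with a self-consistent Maxwell field that holds uniformly
in time.

Several ideas are borrowed. As in Grenier's method \cite{Gre}, \cite{AC}, the
phase solves an exact $\e$-dependent eikonal equation. The description of mixed
states by families of WKB states follows the multiphasic approach, applied to
the Hartree equation in \cite{BEH}. The use of expansion to prevent breakdown is
due to Serre \cite{Se} and Grassin \cite{Gra}, and the hyperboloidal foliation
to Klainerman \cite{Kl}.

Three difficulties remain. First, the force is no smoother than the density, in
contrast to \cite{AC}, \cite{BEH}. The resulting loss of a derivative is already
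present for charged dust, whose local theory is treated in \cite{Sa}. We avoid
it by means of Raychaudhuri's identity \cite{Ra}. Second, differentiating the
Dirac equation costs a factor $1/\e$. We differentiate its square instead, and
then factor the square again to obtain an energy which does not grow in time.
Third, the amplitude and the current contain fast oscillations which do not
decay relative to the main wave. They turn out to enter only through total time
derivatives.

Section 2 fixes the geometry and the norms. The phases are estimated in section
3 and the amplitudes in section 4, where the data are also constructed. Global
existence is proved in section 5. Section 6 contains the classical limit and
the behavior as $t\to\infty$.

\section{Preliminaries}

The Dirac matrices are hermitian, $\beta^2=1$, $\alpha^j\beta=-\beta\alpha^j$,
and
\begin{equation}\label{cliff}
\alpha^j\alpha^l=\delta^{jl}+i\epsilon^{jlm}\Sigma^m,
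\end{equation}
with hermitian $\Sigma^m$ commuting with $\beta$. We put
$\lambda(\xi)=\sqrt{1+|\xi|^2}$ and $F=(E,B)$, and we usually omit the label
$\omega$.

The spinors will be supported in $K=\{t\ge0,\ |x|\le t+1\}$. In the larger cone
$|x|<t+2$ we introduce hyperbolic coordinates $(\tau,y)$ by
\[
(t+2,x)=\tau\,(\lambda(y),y),\qquad y\in\R^3\cong\HH .
\]
Two foliations are treated simultaneously:
\[
\begin{array}{llll}
\kappa=0:& s=t,& \M=\R^3,& R=1,\\
\kappa=1:& s=\tau\ge1,& \M=\HH,& R=\tau .
\end{array}
\]
The Minkowski metric is then $ds^2-R^2g$, where $g$ is the metric of $\M$.
Moreover $\partial_sR=\kappa$ and $\Ric=-2\kappa g$.

For $\kappa=1$ we write the Cartesian spinor as
\begin{equation}\label{boost}
\tau^{-3/2}\Lambda(y)\psi,\qquad
\Lambda(y)=(\lambda(y)+\alpha\cdot y)^{1/2},
\end{equation}
the fields seen by the observer $\partial_\tau$ as $\tau^{-2}F$, and the
potential one-form as $-V\,ds+A$. Maxwell's equations and the massless Dirac
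operator are conformally covariant, cf.\ \cite[chapter 5]{PR}. Hence in both
cases \eqref{md} becomes
\begin{equation}\label{mdR}
\left\{
\begin{aligned}
& i\e\partial_s\psi=R^{-1}\alpha\cdot(-i\e\nabla-A)\psi+\beta\psi+V\psi,\\
& R\,\partial_sE=\curl B-J,\qquad \diverg E=\rho,\\
& E=-R(\partial_sA+\nabla V),\qquad B=\curl A,
\end{aligned}\right.
\end{equation}
with $\rho,J$ as in \eqref{dens}. Now $\nabla$ is the Levi-Civita connection of
$\M$ on tensors and spinors. It preserves the scalar product, and
$\alpha,\beta,\Sigma$ and the curvature are parallel. We set
$\D=\alpha\cdot\nabla$.

We write $\partial^m$ for any $\partial_s^i\nabla^j$ with $i+j=m$, and
\[
\tn{u}_k=\sum_{m\le k}\|\partial^mu\|_{L^2(\M)} .
\]
Norms of $\omega$-dependent quantities include the supremum over $\omega$, and
differential inequalities for them are meant in integrated form. Constants
never depend on $\e$.

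The embeddings $H^2\subset L^\infty$ and $H^1\subset L^4$ hold on $\M$. For
$k\ge3$ they give
\begin{equation}\label{prod}
\|\partial^mu\,\partial^{m'}u'\|_{L^2}\lesssim\tn u_k\tn{u'}_k
\quad\text{if } m,m'\le k,\ m+m'\le k+1 .
\end{equation}
Thus $\tn\cdot_k$ is an algebra norm, and
$\tn{uu'}_{k+1}\lesssim\tn u_k\tn{u'}_{k+1}+\tn u_{k+1}\tn{u'}_k$. If $f$ is
smooth, $f(0)=0$, and $\tn u_k$ is bounded, then
$\tn{f(u)}_l\lesssim\tn u_l$ for $l=k,k+1$. All this remains true if the number
of time derivatives is restricted, and in particular for $H^k(\M)$.

We need two linear estimates. For a real vector field $b$, $k\ge3$ and $l\le k$,
\begin{equation}\label{tra}
\tfrac d{ds}\|u\|_{H^l}\le C\|b\|_{H^k}\|u\|_{H^l}
  +\|(\partial_s+b\cdot\nabla)u\|_{H^l}.
\end{equation}
If $\partial_sF=R^{-1}(\curl B,-\curl E)+f$, then
\begin{equation}\label{max}
\|F(s)\|_{H^l}\lesssim\|F(s_0)\|_{H^l}+\int_{s_0}^s\|f\|_{H^l},
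\end{equation}
uniformly in $s$. This holds because $\curl$ is self-adjoint and commutes with
the Hodge Laplacian, which defines an equivalent norm on $H^l$.

\section{Exact WKB-Ansatz and the Eikonal Equation}

Let $\sg:\Omega\to\{\pm1\}$ be continuous. It gives the sign of the energy. We
write $\psi=a\,e^{iS/\e}$, where $S$ solves the \emph{eikonal equation} with
the exact potentials,
\begin{equation}\label{eik}
\partial_sS+V+h=0,\qquad p=\nabla S-A,\quad v=\frac pR,\quad h=\sg\lambda(v).
\end{equation}
Then \eqref{mdR} turns into the gauge invariant system
\begin{equation}\label{sys}
\left\{
\begin{aligned}
& i\e\partial_sa+ha=R^{-1}\alpha\cdot(p-i\e\nabla)a+\beta a,\\
& \partial_sp+\nabla h=R^{-1}E,\qquad\curl p=-B,\\
& R\,\partial_sE=\curl B-J,\quad R\,\partial_sB=-\curl E,\quad\diverg E=\rho,
\end{aligned}\right.
\end{equation}
where $\rho,J$ are formed with $a$ in place of $\psi$. The one-form $-h\,ds+p$
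does not depend on the foliation.

The \emph{group velocity} is $w=v/h$. We have $|w|<1$ and
$R\nabla_jh=w^l\nabla_jp_l$. Thus the second line of \eqref{sys} implies the
Lorentz force law
\begin{equation}\label{lor}
Xp=R^{-1}(E+w\times B),\qquad X:=\partial_s+R^{-1}w\cdot\nabla .
\end{equation}

By a \emph{solution} of \eqref{sys} we mean one which is smooth in $s$, with
values in $C(\Omega;H^l)$ for every $l$.

\begin{lemma}\label{loc}
Let $(a,p,F)$ be given at $s=s_0$ in all these spaces, with $\curl p=-B$,
$\diverg E=\rho$, and with $a,p$ supported in a fixed compact set. Then
\eqref{sys} has a unique local solution. It can be continued as long as
$\|a\|_{L^\infty}+\|F\|_{L^\infty}+\|p\|_{W^{1,\infty}}$ stays bounded. The
supports of $a$, and of the difference between $F$ and a source-free field,
spread at most with the speed of light.
\end{lemma}

\begin{proof}
At $s=s_0$ put $A=-p_{\omega_0}$ for one label $\omega_0$. Choose $S_\omega$
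with $\nabla S_\omega=p_\omega+A$, and let $\psi=ae^{iS/\e}$. In the gauge
$V=0$, \eqref{mdR} is a symmetric hyperbolic system for $(\psi,A,E,B)$ with
bilinear, undifferentiated nonlinearities, and its constraints propagate.
Picard iteration gives a solution with finite propagation speed, which persists
while $\psi$ and $A$ are bounded. Here $A$ is controlled by
$\partial_sA=-E/R$. Finally \eqref{eik} is solved by characteristics, as long
as $p$ is bounded in $W^{1,\infty}$.
\end{proof}

The amplitude equation will contain the space-time divergence
\[
\vartheta:=R^2\partial_sh+\diverg p .
\]
Since $R\,\partial_sp_j=E_j-w^l\nabla_jp_l$ and
$R^2\partial_sh=w\cdot(R\,\partial_sp-\kappa p)$, we have
\begin{equation}\label{theta}
\vartheta=\diverg p-w^jw^l\nabla_jp_l+w\cdot(E-\kappa p).
\end{equation}
Equation \eqref{lor} makes $p$ only as smooth as $F$, so $\vartheta$ seems to
lack one derivative. The next lemma shows that it does not.

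\begin{lemma}\label{ray}
Every solution of \eqref{sys} satisfies
\begin{equation}\label{rayeq}
X\vartheta=R^{-1}(\rho-w\cdot J)+R^{-2}\mathcal Q,
\end{equation}
where $\mathcal Q$ is a quadratic form in $(p,\nabla p,E,B)$ whose coefficients
are smooth functions of $v$.
\end{lemma}

\begin{proof}
Let $D$ and $\Div$ denote the product connection and the divergence on
$\R\times\M$. For $W=(h,R^{-2}p)$ we have $D_W=hX$ and
$\Div W=R^{-2}\vartheta$. Commuting derivatives gives
\[
\Div(D_WW)=hX(R^{-2}\vartheta)+\tr(DW)^2-2\kappa R^{-4}|p|^2 .
\]
On the other hand, \eqref{lor} and $h^2=1+R^{-2}|p|^2$ yield
\[
D_WW=R^{-3}\big(p\cdot E-\kappa|p|^2,\ hE+R^{-1}p\times B-2\kappa hp\big).
\]
In the divergence of this field, derivatives of $F$ occur only in
\[
R^{-3}\big(p\cdot\partial_sE+h\diverg E-R^{-1}p\cdot\curl B\big)
=R^{-3}h(\rho-w\cdot J).
\]
We use the second line of \eqref{sys} in the other terms, together with
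$\vartheta-\diverg p=R^2\partial_sh$, and obtain
\begin{align*}
hX\vartheta={}&R^{-1}h(\rho-w\cdot J)
 +R^{-2}\big(|E|^2-|B|^2-5\kappa\,p\cdot E+5\kappa|p|^2\big)\\
&+2\kappa Rh\,\partial_sh-R^2\tr(DW)^2 .
\end{align*}
Here $R^3h\,\partial_sh=p\cdot R\,\partial_sp-\kappa|p|^2$ and
\[
R^4\tr(DW)^2=(R^2\partial_sh)^2+2(R\,\partial_sp-2\kappa p)\cdot R\nabla h
 +\nabla_jp_l\nabla_lp_j .
\]
Each of $R\,\partial_sp$, $R\nabla h$ and $R^2\partial_sh$ is linear in
$(p,\nabla p,E)$, with coefficients smooth in $v$. This proves the claim.
\end{proof}

Fix $k\ge4$ and set
\[
Y=1+\|p\|_{H^k}+\|F\|_{H^k},\qquad Y_1=Y+\|\vartheta\|_{H^k}.
\]
Our a priori estimates concern solutions on an interval $[s_0,s_1]$ on which
\begin{equation}\label{ass}
Y\le LR,\qquad\tn a_k\le L .
\end{equation}
Their constants depend only on $k$ and $L$.

\begin{lemma}\label{phase}
Assume \eqref{ass}. Then
\begin{gather}
\tn F_k+\tn p_k\lesssim Y,\qquad
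\tn p_{k+1}+\tn\vartheta_k\lesssim Y_1,\label{e1}\\
\|F(s)\|_{H^k}\lesssim\|F(s_0)\|_{H^k}+\int_{s_0}^sR^{-1}\|a\|_{H^k}^2,
\label{e2}\\
\tfrac d{ds}\big(\|p\|_{H^k}+\|\vartheta\|_{H^k}\big)
\lesssim R^{-1}\big(1+\|F\|_{H^k}\big)+R^{-2}YY_1 .\label{e3}
\end{gather}
\end{lemma}

\begin{proof}
By \eqref{ass}, $\|w\|_{H^k}\lesssim Y/R\lesssim1$ and $|w|\le w_0<1$. Regard
$q=\nabla^kp$ as a tensor-valued one-form. Integration by parts gives
\[
\|\nabla q\|_{L^2}\le\|\diverg q\|_{L^2}+\|\curl q\|_{L^2}+C\|q\|_{L^2}.
\]
Apply $\nabla^k$ to $\curl p=-B$ and to \eqref{theta}. By \eqref{prod}, the
commutators are $O(\|p\|_{H^k})$ in $L^2$. Hence
\[
\|\curl q\|_{L^2}\le CY,\qquad
\|\diverg q\|_{L^2}\le w_0^2\|\nabla q\|_{L^2}+CY_1 .
\]
As $w_0<1$, we conclude that $\|p\|_{H^{k+1}}\lesssim Y_1$.

Time derivatives are now added one by one. Maxwell's equations give
$\tn F_k\lesssim\|F\|_{H^k}+\tn a_k^2\lesssim Y$. For $p$ we use
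\[
\partial_s^{i+1}p=\partial_s^i(R^{-1}E)-\nabla\partial_s^ih
\]
and the composition estimate for $h-\sg$, first at order $k$ and then at order
$k+1$. The bound on $\tn\vartheta_k$ follows from \eqref{theta}. This proves
\eqref{e1}.

Inequality \eqref{e2} is \eqref{max}. Finally, $(p,\nabla p,F)$ is $O(Y)$ in
$H^{k-1}$ and $O(Y_1)$ in $H^k$, so $\|\mathcal Q\|_{H^k}\lesssim YY_1$.
Applying \eqref{tra} to \eqref{lor} and \eqref{rayeq} gives \eqref{e3}.
\end{proof}

\section{Oscillations of the Amplitude and of the Current}

The first equation of \eqref{sys} says that $Pa=a$, where
\[
P=\beta\big(\mathcal T-R^{-1}\alpha\cdot\mathcal P\big),\qquad
\mathcal T=h+i\e\partial_s,\qquad\mathcal P=p-i\e\nabla .
\]
In particular $\mathcal La=0$ for $\mathcal L:=\e^{-1}(P^2-1)$. We let these
operators act on tensor-valued spinors as well.

\begin{lemma}\label{square}
With $G=\Sigma\cdot B-i\alpha\cdot(E-\kappa p)$,
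\begin{equation}\label{L}
\mathcal L=2i\big(h\partial_s+R^{-2}p\cdot\nabla\big)+R^{-2}(i\vartheta+G)
-\e\partial_s^2+\e R^{-2}(\D^2+\kappa\D).
\end{equation}
For $b$ smooth and of compact support in $\M$, the quantity
\[
\mathcal N[b]=\|(P+1)b\|_{L^2}+\|(P-1)b\|_{L^2}\ \ge\ 2\|b\|_{L^2}
\]
satisfies $\frac d{ds}\mathcal N[b]\le2\|\mathcal Lb\|_{L^2}$.
\end{lemma}

\begin{proof}
We have
$P^2=\mathcal T^2-R^{-2}(\alpha\cdot\mathcal P)^2
-[\mathcal T,R^{-1}\alpha\cdot\mathcal P]$. By \eqref{cliff} and \eqref{sys},
\begin{align*}
\mathcal T^2&=h^2+i\e(2h\partial_s+\partial_sh)-\e^2\partial_s^2,\\
(\alpha\cdot\mathcal P)^2&=|p|^2-i\e(2p\cdot\nabla+\diverg p)
  -\e\Sigma\cdot B-\e^2\D^2,\\
[\mathcal T,R^{-1}\alpha\cdot\mathcal P]
 &=i\e R^{-2}\alpha\cdot(E-\kappa\mathcal P).
\end{align*}
Since $h^2-R^{-2}|p|^2=1$, formula \eqref{L} follows. Next, $b_\pm=(P\pm1)b$
solves $(P\mp1)b_\pm=\e\mathcal Lb$, that is,
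\[
i\e\partial_sb_\pm=\big(R^{-1}\alpha\cdot\mathcal P\pm\beta-h\big)b_\pm
 +\e\beta\mathcal Lb .
\]
The operator in brackets is symmetric, so
$\frac d{ds}\|b_\pm\|_{L^2}\le\|\mathcal Lb\|_{L^2}$.
\end{proof}

We measure the amplitude by
\[
Z=\sum_{m\le k}\mathcal N[\partial^ma]+\e R^{-1/2}\tn a_{k+1}.
\]
For bounded $v$ we have $\tn a_k\le Z\lesssim\tn a_{k+1}$.

\begin{lemma}\label{amp}
Assume \eqref{ass}. Then $\frac d{ds}Z\lesssim R^{-3/2}Y_1^2Z$.
\end{lemma}

\begin{proof}
For $m\le k$ we have $\mathcal L\partial^ma=[\mathcal L,\partial^m]a$. The
terms $2i\sg\partial_s$ and $\e\partial_s^2$ of \eqref{L} commute with
$\partial^m$. As $h-\sg$ vanishes to second order at $v=0$, \eqref{e1} gives
\[
\tn{h-\sg}_k+\tn{R^{-2}p}_k+\tn{R^{-2}(i\vartheta+G)}_k\lesssim R^{-2}Y_1^2 .
\]
The commutator with the last term of \eqref{L} has order at most $k+1$ and
coefficients $O(\e R^{-2})$. By \eqref{prod} and lemma \ref{square},
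\[
\tfrac d{ds}\mathcal N[\partial^ma]
\lesssim R^{-2}Y_1^2\tn a_k+\e R^{-2}\tn a_{k+1}.
\]

For $m\le k+1$ we apply $\e\partial^m$ to the Dirac equation itself,
\[
i\partial_sa=\e^{-1}(\alpha\cdot v+\beta-h)a-iR^{-1}\D a .
\]
The operator on the right is symmetric. The commutators are
$[\partial^m,\alpha\cdot v-h]a$ and $-i\e[\partial^m,R^{-1}\D]a$. The first is
bounded in $L^2$ by $C\tn v_{k+1}\tn a_k$. In the second, either $R^{-1}$ is
differentiated, or a curvature term of order at most $k$ appears. Therefore
\[
\tfrac d{ds}\,\e\tn a_{k+1}\lesssim R^{-1}Y_1\tn a_k+\e R^{-2}\tn a_{k+1}.
\]
Since $R\ge1$ is nondecreasing, the two estimates imply the assertion.
\end{proof}

Neither $\e\partial_s^2a$ in \eqref{L} nor $R^{-1}J$ in Maxwell's equations is
known to be integrable in time. Both can be made so by changing the unknowns by
$O(\e)$. Put
\[
\tilde a=a+\frac{i\e\sg}2\partial_sa,\qquad
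\tilde E=E+\frac\e R\,\Pi,\qquad
\Pi=\frac12\int_\Omega\langle a,i\alpha\beta a\rangle\,d\mu,
\]
and $\tilde F=(\tilde E,B)$.

\begin{lemma}\label{nf}
Assume \eqref{ass}. Then
\begin{gather}
X\tilde a+\frac{\vartheta-iG}{2hR^2}\,\tilde a=r_1,\label{nf1}\\
\partial_s\tilde F=R^{-1}(\curl B,-\curl\tilde E)
-R^{-2}\Big(\int_\Omega p\,\langle a,\beta a\rangle\,d\mu,\ 0\Big)+r_2,
\label{nf2}
\end{gather}
where $\|r_1\|_{H^{k-2}}+\|r_2\|_{H^{k-1}}\lesssim\e R^{-2}Y_1^2\tn a_k$.
\end{lemma}

\begin{proof}
From $\mathcal La=0$ and \eqref{L} we compute
\[
2ih\,r_1=\e(1-\sg h)\partial_s^2a-\e R^{-2}\Big((\D^2+\kappa\D)a
+\sg\,p\cdot\nabla\partial_sa-\frac{i\sg}2(i\vartheta+G)\partial_sa\Big).
\]
This gives the bound on $r_1$.

For the current, insert $a=Pa$ into the second argument of
$\langle a,\alpha a\rangle$ and take real parts. The matrices $\alpha^j\beta$
are skew-hermitian, and by \eqref{cliff} the hermitian part of
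$-\alpha^j\beta\alpha^l$ is $\delta^{jl}\beta$. We obtain the Gordon
decomposition
\[
\langle a,\alpha a\rangle=R^{-1}p\,\langle a,\beta a\rangle
+\frac\e2\partial_s\langle a,i\alpha\beta a\rangle
+\e R^{-1}\re\langle a,i\alpha\beta\D a\rangle .
\]
Hence \eqref{nf2} holds with
\[
r_2=\e R^{-2}\Big(-\kappa\Pi
-\int_\Omega\re\langle a,i\alpha\beta\D a\rangle\,d\mu,\ \curl\Pi\Big).
\qedhere
\]
\end{proof}

The energy $Z$ contains time derivatives, so the data must be prepared. For the
rest of this section $\kappa=0$. We fix real phases
$S^I_\omega\in C^\infty(\R^3)$, continuous in $\omega$.

\begin{definition}\label{adm}
\emph{Data} are smooth triples $(a^I_\omega,A^I,E^I)$, continuous in $\omega$,
such that $\diverg E^I=\int|a^I_\omega|^2d\mu$ and, for $|x|\ge1$,
\[
a_\omega^I=0,\qquad A^I=0,\qquad E^I=\frac{Qx}{4\pi|x|^3},
\]
where $Q$ is the total charge. We set $p^I=\nabla S^I-A^I$ and
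$B^I=\curl A^I$. The data are \emph{$\delta$-admissible} for the parameter $\e$
if
\[
\tn{a(0)}_7+\|A^I\|_{H^7}+\|E^I\|_{H^7}\le\delta,
\]
with the time derivatives computed from \eqref{sys}. They are \emph{polarized}
if
\[
(\alpha\cdot p^I+\beta)a^I=\sg\lambda(p^I)\,a^I .
\]
\end{definition}

For fixed $\e$, all sufficiently small data are admissible. Uniformly in $\e$,
any small polarized data become admissible after a correction of size $O(\e)$.

\begin{lemma}\label{prep}
There are $N$ and $C$ with the following property. Let $(a^{I},A^{I},E^{I})$ be
polarized data of $H^N$-norm $\delta\le1$. Then for each $\e\in(0,1]$ there are
$C\delta$-admissible data $(a^{I,\e},A^{I},E^{I,\e})$ with
\[
\|a^{I,\e}-a^{I}\|_{H^7}+\|E^{I,\e}-E^{I}\|_{H^7}\le C\delta\e .
\]
\end{lemma}

\begin{proof}
On the unit ball, the divergence has a linear right inverse which maps
functions of mean zero in $H^l_0$ boundedly into $H_0^{l+1}$, for every $l$
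(Bogovskii's operator, \cite[section III.3]{Ga}). We add a fixed radial field
to account for the mean. This gives a linear operator $\mathcal B$, bounded in
every $H^l$, such that $\diverg\mathcal Bf=f$ for $f$ supported in the ball,
and $\mathcal Bf$ is a Coulomb field outside.

Split $a=b+c$ with $\beta b=\sg b$ and $\beta c=-\sg c$. The Dirac equation
becomes $(\mathcal T+\sg)c=\alpha\cdot\mathcal P\,b$ and
$(\mathcal T-\sg)b=\alpha\cdot\mathcal P\,c$. Since $|h+\sg|\ge2$ and
$h^2-1=|p|^2$, these are equivalent to
\begin{equation}\label{bc}
c=\frac{(\alpha\cdot p)b-i\e(\D b+\partial_tc)}{h+\sg},\qquad
\partial_tb+\frac{\alpha\cdot p}{h+\sg}(\partial_tc+\D b)+\D c=0 .
\end{equation}

We solve \eqref{bc}, together with the evolution equations for $p$ and $F$, by
formal power series in $\e$ and $t$. Let the index $n$ mark the coefficient of
$\e^n$, and suppose that all lower coefficients are known. The first equation
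gives $c_n$ algebraically in terms of $b_n$ and $p_n$. After substitution, the
second contains $\partial_tb_n$ with the positive factor
$1+|p_0|^2/(h_0+\sg)^2$. Thus $(b_n,p_n,F_n)$ obeys a first order system which
can be solved for the time derivatives, and its initial values determine its
Taylor series in $t$.

For $n=0$ we take the given data. Polarization ensures that
$b_0+c_0=a^I$ at $t=0$. For $n\ge1$ we take $b_n=p_n=B_n=0$ at $t=0$. This
determines $c_n(0)$ and $\rho_n(0)$, and we put $E_n(0)=\mathcal B\rho_n(0)$.
Now define
\[
a^{I,\e}=\sum_{n\le7}\e^na_n(0),\qquad
E^{I,\e}=E^I+\mathcal B\int_\Omega\big(|a^{I,\e}|^2-|a^I|^2\big)\,d\mu .
\]
These data agree with the formal ones modulo $\e^8$. By \eqref{sys},
$\e^j\partial_t^ja(0)$ is a polynomial in $\e$, which agrees modulo $\e^8$ with
its formal counterpart. The latter is divisible by $\e^j$. Hence
$\partial_t^ja(0)$ is itself a polynomial in $\e$, for $j\le7$.

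Its coefficients arise from the given data by finitely many differentiations,
products, smooth compositions, integrations over $\Omega$ and applications of
$\mathcal B$. Every term contains $a^I$ or one of its derivatives as a factor.
The stated bounds follow for $N$ large.
\end{proof}

\section{Global Transport along Expanding Rays}

We begin with late times, where no smallness is needed.

\begin{lemma}\label{late}
Let $\kappa=1$, $k=4$ and $M\ge1$. There is $\tau_*(M)$ with the following
property. If $\tau_0\ge\tau_*(M)$ and the solution of lemma \ref{loc} satisfies
\[
\tn{a(\tau_0)}_5+\|p(\tau_0)\|_{H^5}+\|F(\tau_0)\|_{H^4}\le M,
\]
then it exists for all $\tau\ge\tau_0$. With constants depending only on $M$,
\[
\tn{a(\tau)}_4+\|F(\tau)\|_{H^3}
\lesssim\tn{a(\tau_0)}_5+\|F(\tau_0)\|_{H^4},\qquad
Y_1(\tau)\lesssim\log^2\tau .
\]
\end{lemma}

\begin{proof}
For $\tau_0\ge1+M$ we have $Z(\tau_0)\le C_0\tn{a(\tau_0)}_5$ and
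$Y_1(\tau_0)\le C_0M$, with an absolute constant $C_0\ge1$. Put $L=2C_0M$ and
consider the maximal interval on which
\[
Z\le L,\qquad Y_1\le\tau^{1/8}.
\]
On it \eqref{ass} holds, and lemma \ref{amp} gives
\[
Z(\tau)\le Z(\tau_0)\exp\big(C\tau_0^{-1/4}\big).
\]
By \eqref{e2}, $\|F\|_{H^4}\le C\log\tau$. Then \eqref{e3} yields
$Y_1\le C\log^2\tau$. These constants depend only on $M$. For large $\tau_*$,
both defining inequalities are therefore strict throughout the interval. By
lemma \ref{loc}, the interval is $[\tau_0,\infty)$.

The source terms in \eqref{nf2} are $O(\tau^{-2}Y_1^2\tn a_4)$ in $H^3$, hence
integrable. The uniform bound on $\|F\|_{H^3}$ now follows from \eqref{max}.
\end{proof}

To reach such a hyperboloid, we assume that the initial rays \emph{expand}:
\begin{equation}\label{exp}
\sg_\omega\,\nabla^2S^I_\omega(x)>0\qquad
\text{for }|x|\le1,\ \omega\in\Omega .
\end{equation}
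The phases may be changed for $|x|>1$ without affecting $\psi|_{t=0}$ or
admissibility. We call $\bar p$ a \emph{free flow} if it solves the second line
of \eqref{sys} with $F=0$.

\begin{lemma}\label{free}
Assume \eqref{exp}. There are $M_0$, $r_0$ and $\tau_1>2$ with the following
property. Let $\tau_0\ge\tau_1$, let $\mathcal C$ be a compact ball in the
hyperboloid $\tau=\tau_0$, and let $\mathcal C\subset\{t<T\}$. Then there is a
smooth, compactly supported free flow $\bar p_\omega$ on $[0,T]\times\R^3$,
continuous in $\omega$, with $\bar p(0)=\nabla S^I$ for $|x|\le1$. In
hyperbolic variables, its restriction to $\mathcal C$ vanishes for
$|y|\ge r_0$ and has $H^5$-norm at most $M_0$.
\end{lemma}

\begin{proof}
By compactness, \eqref{exp} holds for $|x|\le1+2\eta$, with some
$0<\eta<1/4$. Let $\chi$ be a cutoff supported there and equal to $1$ for
$|x|\le1+\eta$. For $|x|<2$ put
\[
\phi=\sg\chi S^I+\Phi(|x|).
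\]
Here $\Phi=0$ on $[0,1]$, and $\Phi',\Phi''>0$ on $(1,2)$. We take both
derivatives large on $[1+\eta,1+2\eta]$, and $\Phi'(r)=r/\sqrt{4-r^2}$ near
$r=2$. Then $\nabla^2\phi>0$, and $\nabla\phi$ is a diffeomorphism onto $\R^3$.
Its inverse has the form $2\xi/\lambda(\xi)+z(\xi)$ with $z\in C_c^\infty$.

The free rays of the phase $\sg\phi$ carry $\bar p=\sg\xi$ and are given by
\[
(t+2,x)=\sigma\,(\lambda(\xi),\xi)+(0,z(\xi)).
\]
Such a ray meets the hyperboloid $\tau=\tau_0$ at
$\sigma=\xi\cdot z+(\tau_0^2+|z|^2+(\xi\cdot z)^2)^{1/2}$. There
$y=\xi+O(1/\tau_0)$ in every $C^l$-norm, and $y=\xi$ off the support of $z$.
For large $\tau_0$ we can solve for $\xi=\xi(y)$. The form
$-\bar h\,dt+\bar p\cdot dx$ then restricts to
\[
\sg\tau_0\Big(\xi-\frac{\lambda(\xi)}{\lambda(y)}\,y\Big)\cdot dy .
\]
This form has fixed compact support, and it is bounded in $H^5$ uniformly in
$\tau_0$ and $\omega$.

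The rays meeting $\mathcal C$ start in a ball $|x|<r_1<2$. We take $r_1$ so
close to $2$ that $\phi$ is radial for $|x|\ge r_1$. Beyond $r_1$ we redefine
$\Phi'$ as a smooth nonnegative function of compact support with
$\Phi''\ge-1/(2T)$. For $t\le T$, consider the map
$x\mapsto x+t\nabla\lambda(\nabla\phi(x))$. Its differential
$1+t\,\nabla^2\lambda\,\nabla^2\phi$ has eigenvalues at least $1$ for
$|x|\le r_1$, and at least $1/2$ elsewhere. The map is the identity near
infinity, hence a diffeomorphism of $\R^3$. Thus the rays define the required
flow.
\end{proof}

We can now state the first main result. In $K$ we write
$\Gamma=\lambda(y)=(t+2)/\tau$. In every cone $|x|\le c(t+2)$ with $c<1$, the
factor $\Gamma$ is bounded and $\tau$ is comparable to $1+t$.

\begin{theorem}\label{th1}
Assume \eqref{exp}. There are $\delta_0,C>0$, independent of $\e$, such that
the following holds for all $\e\in(0,1]$ and all $\delta$-admissible data with
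$\delta\le\delta_0$. System \eqref{md} with
\[
\psi_\omega|_{t=0}=a^I_\omega e^{iS^I_\omega/\e},\qquad
A|_{t=0}=A^I,\qquad E|_{t=0}=E^I
\]
has a smooth solution on $[0,\infty)\times\R^3$, unique up to gauge. Outside
$K$ the spinors vanish and $F$ is the initial Coulomb field. In $K$ we have
$\psi_\omega=a_\omega e^{iS_\omega/\e}$, where $S_\omega$ is a smooth solution
of the eikonal equation, and
\begin{equation}\label{dec}
|\psi_\omega|\le C\delta\,\Gamma^{1/2}\tau^{-3/2},\qquad
|E|+|B|\le C\delta\,\Gamma\,\tau^{-2}.
\end{equation}
\end{theorem}

\begin{proof}
Fix $\tau_0\ge\max(\tau_1,\tau_*(M_0+1))$. Choose $r\ge r_0$ such that $K$
meets the hyperboloid $\tau=\tau_0$ within $|y|<r$. Let $\mathcal C$ be the
ball $|y|\le r+2$ of this hyperboloid, and take $T$ and $\bar p$ as in lemma
\ref{free}. These choices depend only on the phases, and so do all constants
below.

\emph{Step 1: the slab $0\le t\le T$.} We solve \eqref{sys} with $\kappa=0$,
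$k=6$ and $p(0)=\bar p(0)-A^I$. As long as
\[
\|p-\bar p\|_{H^6}+\|F\|_{H^6}+\tn a_6\le1,
\]
condition \eqref{ass} holds with a fixed $L$. Since $Y$ is bounded, \eqref{e3}
is linear in $Y_1$, and Gronwall's lemma gives $Y_1\le C$. Lemma \ref{amp} then
gives $\tn a_6\le C\delta$. By \eqref{e2} and Maxwell's equations,
$\tn F_6\le C\delta$. Further,
\[
X(p-\bar p)=E+w\times B-(w-\bar w)\cdot\nabla\bar p,
\]
so $\|p-\bar p\|_{H^6}\le C\delta$ by \eqref{tra}. For small $\delta_0$ the
solution therefore exists up to time $T$. Using
$\partial_t(p-\bar p)=E-\nabla(h-\bar h)$ for the time derivatives, we obtain
\begin{equation}\label{slab}
\tn a_6+\tn F_6+\tn{p-\bar p}_6\le C\delta,\qquad0\le t\le T .
\end{equation}

\emph{Step 2: data on the hyperboloid.} By \eqref{slab} and the trace theorem,
all space-time derivatives of $a$, $F$ and $p-\bar p$ up to order $5$ are
$O(\delta)$ in $L^2(\mathcal C)$. We pass to hyperbolic variables. Outside $K$
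we have $a=0$, and the Coulomb field becomes
\[
B=0,\qquad E\ \text{radial},\qquad|E|=\frac Q{4\pi|y|^2}.
\]
This extends $a$ and $F$ to $\HH$, with $\|F\|_{H^4}\le C\delta$.

On the simply connected shell $r\le|y|\le r+2$ we have $\bar p=0$ and
$\curl p=0$. There $p=\nabla u$, with $u$ of mean zero and
$\|u\|_{H^6}\le C\delta$. We multiply $u$ by a fixed cutoff equal to $1$ for
$|y|\le r+1$ and to $0$ near $|y|=r+2$. This extends $p$ from $|y|\le r+1$ to a
compactly supported form on $\HH$ with $\curl p=-B$. The extension is linear
and bounded in each $H^l$, and $\|p\|_{H^5}\le M_0+C\delta$.

\emph{Step 3: the region $\tau\ge\tau_0$.} We solve \eqref{sys} with $\kappa=1$
and these data. Near $K$ the data have not been changed, so there the new
solution and the old one agree to infinite order on the hyperboloid. In
particular $\tn{a(\tau_0)}_5\le C\delta$. For small $\delta_0$, lemma
\ref{late} applies with $M=M_0+1$ and gives
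\begin{equation}\label{hyp}
\tn a_4+\|F\|_{H^3}\le C\delta,\qquad Y_1\le C\log^2\tau,
\qquad\tau\ge\tau_0 .
\end{equation}

In $K$ we use the first solution for $\tau\le\tau_0$ and the second one for
$\tau\ge\tau_0$. Both reduce to $a=0$ and the Coulomb field outside $K$. We
thus get smooth Cartesian fields $a$, $F$ on $[0,\infty)\times\R^3$, and $p$ on
$K$. Put $V=0$ and $A=A^I-\int_0^tE$. By \eqref{sys}, the form
$-h\,dt+(p+A)\cdot dx$ is closed on the convex set $K$. It therefore equals
$dS$, with $S|_{t=0}=S^I$. Then $\psi=ae^{iS/\e}$ solves \eqref{md}.

Uniqueness follows from the local theory in the gauge $V=0$. Finally,
$|\Lambda|\le(2\Gamma)^{1/2}$ in \eqref{boost}, and the boost multiplies the
fields by at most $C\Gamma$. So \eqref{slab} and \eqref{hyp} imply \eqref{dec}.
\end{proof}

\begin{remark}
By lemma \ref{prep}, the theorem applies to pure states whose size is
independent of $\e$. By \eqref{scal}, their microscopic charge is of order
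$1/\e$. In the scaling $\psi=O(\sqrt\e)$ of \cite{SM}, smallness of the
amplitude is automatic for small $\e$.
\end{remark}

\section{The Classical Limit and further results}

We first compare two solutions with different semiclassical parameters.

\begin{lemma}\label{diff}
Let $(a,p,F)$ and $(a',p',F')$ solve \eqref{sys} on $[s_0,s_1]$, with
parameters $\e$ and $\e'$. Assume that both satisfy $\tn a_k\le L$ and
$Y_1\le LR^{1/8}$. Put $m=k-2$ and
\[
d=\|a-a'\|_{H^m}+\|F-F'\|_{H^m},\qquad e=\|p-p'\|_{H^{m+1}} .
\]
Then
\[
d(s)+\frac{e(s)}{1+\log R}\le C\big(d(s_0)+e(s_0)+\e+\e'\big).
\]
The constant depends on $k$ and $L$, and for $\kappa=0$ also on $s_1-s_0$.
\end{lemma}

\begin{proof}
Write $[u]=u-u'$ and $\bar\e=\e+\e'$, and let $\|\cdot\|$ be the norm of the
algebra $H^m$. Note that $\|[w]\|+\|[h]\|\lesssim R^{-1}\|[p]\|$. We subtract
the two versions of \eqref{theta} and of $\curl p=-B$. The div-curl argument of
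lemma \ref{phase} then gives
\[
\|[\vartheta]\|\lesssim d+e,\qquad
e\lesssim\|[\vartheta]\|+\|[p]\|+d .
\]

Next we subtract the two versions of \eqref{nf1}, \eqref{nf2}, \eqref{lor} and
\eqref{rayeq}, using
\[
X[u]=[Xu]-R^{-1}[w]\cdot\nabla u' .
\]
The quantities $\nabla\tilde a'$, $\nabla p'$ and $\nabla\vartheta'$ are
$O(R^{1/8})$ in $H^m$. From \eqref{tra} and \eqref{max} we get
\begin{align}
\tfrac d{ds}\big(\|[\tilde a]\|+\|[\tilde F]\|\big)
 &\lesssim R^{-7/4}(d+e+\bar\e),\notag\\
\tfrac d{ds}\big(\|[p]\|+\|[\vartheta]\|\big)
 &\lesssim R^{-1}d+R^{-7/4}(d+e),\label{dp}
\end{align}
where $[\tilde F]$ is measured in the equivalent Hodge norm. Set
\[
U=\|[\tilde a]\|+\|[\tilde F]\|
 +R^{-1/2}\big(\|[p]\|+\|[\vartheta]\|\big)+\bar\e .
\]
Then $d\lesssim U$ and $e\lesssim R^{1/2}U$, so
$\frac d{ds}U\lesssim R^{-5/4}U$. Hence $U\lesssim U(s_0)$. Inserting this into
\eqref{dp} gives the bound on $e$.
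\end{proof}

The limit is a family of pressureless charged fluids, with densities
$n_\omega=|a_\omega|^2$ and velocities
$w_\omega=\sg_\omega p_\omega/\lambda(p_\omega)$:
\begin{equation}\label{em}
\left\{
\begin{aligned}
&\partial_tn_\omega+\diverg(n_\omega w_\omega)=0,\qquad
 (\partial_t+w_\omega\cdot\nabla)p_\omega=E+w_\omega\times B,\\
&\partial_tE=\curl B-\int_\Omega n_\omega w_\omega\,d\mu,\qquad
 \diverg E=\int_\Omega n_\omega\,d\mu,\\
&\partial_tB=-\curl E,\qquad\diverg B=0 .
\end{aligned}\right.
\end{equation}
For a pure state this is the \emph{relativistic Euler--Maxwell system}.

\begin{theorem}\label{th2}
Assume \eqref{exp}. For each $\e\in(0,1]$ let $\delta_0$-admissible data be
given, and suppose that they converge in $H^7$ at the rate $O(\e)$, as the data
of lemma \ref{prep} do. Let $(a^\e,p^\e,F^\e)$ be the solutions of theorem
\ref{th1}. Then they converge in $C^1_{\rm loc}(K)$ to a limit
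$(a^0,p^0,F^0)$ which solves \eqref{em}. Throughout $K$,
\begin{equation}\label{rate}
\begin{gathered}
|a^\e-a^0|\le C\e\,\Gamma^{1/2}\tau^{-3/2},\qquad
|F^\e-F^0|\le C\e\,\Gamma\,\tau^{-2},\\
|p^\e-p^0|\le C\e\,\Gamma\,\tau^{-1}(1+\log\tau),
\end{gathered}
\end{equation}
with $C$ independent of $\e$, $t$, $x$ and $\omega$. The amplitude $a^0$ stays
polarized and obeys the transport equation \eqref{nf1} with $r_1=0$.
\end{theorem}

\begin{proof}
We compare the solutions for $\e$ and $\e'$. On $[0,T]$, lemma \ref{diff} with
$k=6$ shows that $[a]$, $[p]$ and $[F]$ are $O(\bar\e)$ in $H^4$. We solve
$\mathcal La=0$ for the term $2ih\,\partial_ta$. By \eqref{slab}, the terms
carrying a factor $\e$ are $O(\e)$ in $\tn\cdot_4$. Together with the equations
for $p$ and $F$, induction on the number of time derivatives gives
\[
\tn{[a]}_4+\tn{[p]}_4+\tn{[F]}_4\lesssim\bar\e .
\]
The charges also differ by $O(\bar\e)$. By the trace theorem and the linearity
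of the extension in step 2 above, $d(\tau_0)+e(\tau_0)\lesssim\bar\e$ for
$\kappa=1$, $k=4$. In view of \eqref{hyp}, lemma \ref{diff} now gives
\begin{equation}\label{cau}
\|[a]\|_{H^2(\HH)}+\|[F]\|_{H^2(\HH)}
+\frac{\|[p]\|_{H^3(\HH)}}{1+\log\tau}\le C\bar\e,\qquad\tau\ge\tau_0 .
\end{equation}
So the family is Cauchy. Letting $\e'\to0$ and returning to Cartesian
components yields \eqref{rate}.

The second derivatives are locally bounded, uniformly in $\e$. Hence the
convergence holds in $C^1_{\rm loc}$, and we may pass to the limit in
\eqref{sys}, in \eqref{lor}, in $\mathcal La=0$, and in the conservation law
$\partial_t|a|^2+\diverg\langle a,\alpha a\rangle=0$. The Dirac equation
becomes $(\alpha\cdot p^0+\beta)a^0=h^0a^0$. Taking the anticommutator with
$\alpha$ shows that $\langle a^0,\alpha a^0\rangle=w^0|a^0|^2$, and \eqref{em}
follows.
\end{proof}

The estimates reach all the way to $t=\infty$. In the next statement all
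quantities are written in hyperbolic variables. Thus $\rho_\infty^\e$ is the
final distribution of the charge over the four-velocities $(\lambda(y),y)$.

\begin{corollary}\label{scat}
In the setting of theorem \ref{th2} there are profiles
$a_{\infty,\omega}$, $\rho^\e_\infty\in H^2(\HH)$ such that, for
$\tau\ge\tau_0$,
\begin{gather*}
\|a^\e(\tau)-a_\infty\|_{H^2}\lesssim\e+\tau^{-1/2},\qquad
\|\rho^\e(\tau)-\rho_\infty^\e\|_{H^2}\lesssim\tau^{-1/2},\\
\Big\|\rho_\infty^\e-\int_\Omega|a_\infty|^2\,d\mu\Big\|_{H^2}\lesssim\e .
\end{gather*}
In particular, the limits $\e\to0$ and $\tau\to\infty$ of $\rho^\e(\tau)$
commute. In the Coulomb gauge of the hyperboloids, the phases have a
logarithmic correction:
\[
S^\e_\omega=-\sg_\omega\tau-\log\tau\,(-\Delta)^{-1}\rho^\e_\infty
+S^\e_{\infty,\omega}+O(\tau^{-1/2}),
\]
uniformly on $\HH$, with $S^\e_{\infty,\omega}$ independent of $\tau$.
\end{corollary}

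\begin{proof}
By lemma \ref{nf} and \eqref{hyp}, $\partial_\tau\tilde a^\e$ and
$\partial_\tau\diverg\tilde E^\e$ are $O(\tau^{-3/2})$ in $H^2$, uniformly in
$\e$. Moreover $\tilde a^\e=a^\e+O(\e)$ and
$\diverg\tilde E^\e=\rho^\e+O(\tau^{-1})$. Hence $\rho^\e(\tau)$ converges at
the rate $\tau^{-1/2}$. Letting $\e\to0$, we see that $a^0(\tau)$ does so too,
and we call its limit $a_\infty$. The three estimates then follow from
\eqref{cau}.

The scalar Laplacian of $\HH$ has a spectral gap. Starting from the gauge of
lemma \ref{loc}, we can therefore achieve $\diverg A=0$ with $V\in H^2$. Then
\eqref{mdR} gives $V=\tau^{-1}(-\Delta)^{-1}\rho^\e$. Since
$h-\sg=O(\tau^{-3/2})$, it remains to integrate \eqref{eik}.
\end{proof}

To describe the limit in phase space, we use the gauge invariant \emph{Wigner
transform}
\[
f^\e(t,x,\xi)=\frac1{(2\pi)^3}\int_{\R^3}m^\e(t,x,z)\,e^{-iz\cdot\xi}\,dz,
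\]
where, with $x_\sigma=x+\e\sigma z$,
\[
m^\e=\int_\Omega\big\langle\psi_\omega(x_{-1/2}),\psi_\omega(x_{1/2})\big\rangle
\,d\mu\ \exp\Big(-i\int_{-1/2}^{1/2}z\cdot A(x_\sigma)\,d\sigma\Big).
\]
The scalar product is antilinear in its first argument.

\begin{corollary}\label{vla}
In the setting of theorem \ref{th2}, the measures
\[
f_\pm=\int_{\{\sg=\pm1\}}|a^0_\omega|^2\,\delta(\xi-p^0_\omega)\,d\mu
\]
and the field $F^0$ solve the relativistic Vlasov--Maxwell system. That is,
with $w_\pm=\pm\xi/\lambda(\xi)$,
\[
\partial_tf_\pm+w_\pm\cdot\nabla_xf_\pm
 +(E^0+w_\pm\times B^0)\cdot\nabla_\xi f_\pm=0,
\]
and the sources in Maxwell's equations are $\sum_\pm\int(1,w_\pm)f_\pm\,d\xi$.
For every $\varphi\in C_c^\infty(\{|u|<1\}\times\R^3)$,
\begin{equation}\label{wig}
\sup_{t\ge0}\Big|\iint(f^\e-f_+-f_-)\,
\varphi\Big(\frac x{t+2},\xi\Big)\,dx\,d\xi\Big|\le C_\varphi\,\e .
\end{equation}

Conversely, let $g_\pm$ be smooth, real and supported in
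$\{|x|\le1,\ |\xi|\le\xi_0\}$. Let $A^I,E^I$ be as in definition \ref{adm}, with
$\diverg E^I=\int(g_+^2+g_-^2)\,d\xi$. If
$\|g_\pm\|_{C^N}+\|A^I\|_{H^N}+\|E^I\|_{H^N}$ is small in terms of $\xi_0$,
then the initial values $f_\pm=g_\pm^2$, $F^0=(E^I,\curl A^I)$ are attained by
such a limit.
\end{corollary}

\begin{proof}
The Vlasov equations are the weak form of the first line of \eqref{em},
integrated over $\omega$. Inserting $\psi=ae^{iS/\e}$, we find
\[
m^\e=\int_\Omega\big\langle a^\e(x_{-1/2}),a^\e(x_{1/2})\big\rangle
\exp\Big(i\int_{-1/2}^{1/2}z\cdot p^\e(x_\sigma)\,d\sigma\Big)d\mu .
\]
The corresponding function for $f_++f_-$ is
$m^0=\int|a^0|^2e^{iz\cdot p^0}d\mu$.

In $K\cap\{|x|\le c(t+2)\}$, $c<1$, the bounds \eqref{slab}, \eqref{hyp} and
\eqref{e1} give $|a^\e|+|\nabla a^\e|\lesssim(t+2)^{-3/2}$ and
$|\nabla p^\e|\lesssim1$. With \eqref{rate} we get, for $x/(t+2)$ in the
support of $\varphi$,
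\[
|m^\e-m^0|\lesssim\e(1+|z|^2)(t+2)^{-3}\qquad\text{if }\e|z|\le c_\varphi .
\]
For all $z$, the $L^1_x$-norms of $m^\e$ and $m^0$ are bounded by the charges.
The Fourier transform of $\varphi$ in $\xi$ decays rapidly, and \eqref{wig}
follows.

For the converse take $\Omega=\{\pm1\}\times\{|\eta|\le\xi_0+2\}$, with
normalized Lebesgue measure. For $\omega=(\sg,\eta)$ set
\[
S^I_\omega=\eta\cdot x+\frac\sg2|x|^2,\qquad
a^I_\omega=|\Omega|^{1/2}\,g_\sg(x,p^I_\omega)\,e_\sg(p^I_\omega),
\]
where $e_\pm(\xi)$ is a smooth unit eigenvector of $\alpha\cdot\xi+\beta$ for
the eigenvalue $\pm\lambda(\xi)$. Condition \eqref{exp} holds and the data are
polarized. Since $p^I_\omega=\eta+\sg x-A^I$ and $|A^I|\le1$, integration over
$\eta$ gives $f_\pm|_{t=0}=g_\pm^2$. Now apply lemma \ref{prep}.
\end{proof}

For $f_-=0$ the limit is the usual one-species system of \cite{GS}. The
component $f_-$ has negative energy but contributes charge of the same sign, as
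always for the unquantized Dirac field.

We close with what is not proved here. The results hold forward in time and for
small macroscopic data, so global regularity of MD for arbitrary data remains
open. Different phases enter only as a statistical mixture. Coherent
superpositions, such as the two-phase states of \cite{SM}, are not covered
uniformly in $\e$, and neither are pure states which develop caustics.

\end{document}
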